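# A short proof that a closed localic diagonal need not be fitted

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrieta proved that there are spatial strongly Hausdorff locales which fail property (F), and which are therefore neither $\mathcal F$-separated nor fit. We give a short proof from the definitions. The example is the space of rays in $\mathbb R^{\mathbb N}$. Its localic diagonal is closed because the space is an increasing union of open metrizable subspaces. The other three properties fail because the closures of any two nonempty open sets meet.

## 1. Introduction

A locale $L$ is *strongly Hausdorff* if its diagonal is a closed sublocale of $L\oplus L$. It is *$\mathcal F$-separated* if its diagonal is fitted, that is, an intersection of open sublocales. It is *fit* if
$$a\not\le b\ \Longrightarrow\ \exists c:\quad a\vee c=1,\quad c\to b\ne b,$$
and it has *property* (F) if
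$$1\ne a\not\le b\ \Longrightarrow\ \exists u,v:\quad u\vee v=1,\quad u\to a\ne a,\quad v\to b\ne b.$$

### Known results

Fitness implies $\mathcal F$-separatedness [2], which implies (F) [1, Theorem 3.1]. Isbell [6] and Banaschewski [4] constructed strongly Hausdorff locales that are not fit, but their examples are $\mathcal F$-separated [2]. Answering a question left open by [2], Arrieta [1, Corollary 4.10] proved that *there exist spatial strongly Hausdorff locales that do not have property* (F)*, and so are neither $\mathcal F$-separated nor fit.*

His proof, the only one I know of, has three parts.

1. A construction of Juhász, Soukup and Szentmiklóssy [7] is applied to a sequence of compact subsets of the Cantor cube. It produces a Hausdorff space that is *anti-Urysohn*: the closures of any two nonempty open sets meet.
2. A gluing theorem shows that this space is strongly Hausdorff. The proof uses a lemma of Banaschewski to split the localic square into four pieces, and the spatiality of certain localic products to compute three of them.
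3. The anti-Urysohn property is shown to contradict (F). The other two conclusions follow from the implications above.

### What is new

Give $\mathbb R^{\mathbb N}$ the product topology, and let
$$S=(\mathbb R^{\mathbb N}\setminus\{0\})/\mathbb R_{>0}$$
be its space of rays, with the quotient topology.

**Theorem.** *The spatial locale $\Omega(S)$ is strongly Hausdorff. It does not have property* (F)*, it is not $\mathcal F$-separated, and it is not fit.*

This gives Arrieta's theorem in full, and the contribution is the simpler proof. A standard quotient space replaces the construction in part 1. A single inequality (Lemma 2) replaces part 2, with no decomposition of the localic square and no spatiality theorem. The three negative conclusions are checked directly, so the implications between the axioms are not needed either.

The idea of using an anti-Urysohn space is Arrieta's. The topological properties of $S$ in Lemma 1 are essentially known. Banakh and Stelmakh [3, Section 2] establish their analogues for spaces of lines and rays of finitely supported sequences, and credit the observation about intersecting closures to Gelfand and Fuks [5]. Lemma 2 is an instance of the familiar principle that closedness can be checked on an open cover. All three lemmas are proved below.

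## 2. Conventions

We use only the basic descriptions of frame coproducts and sublocales [8, Chapters III–IV]. The closed and open sublocales of a frame $M$ are $\mathfrak c(a)={\uparrow}a$ and $\mathfrak o(a)=\{a\to b:b\in M\}$. We write $a^*=a\to0$.

Let $L=\Omega(X)$ be the frame of open sets of a space $X$, so that $A^*=X\setminus\overline A$. Every element of $L\oplus L$ is a join of *rectangles* $A\oplus B$. The operation $\oplus$ preserves joins in each variable, and finite meets of rectangles are computed coordinatewise. A rectangle $A\oplus B$ is $0$ exactly when $A$ or $B$ is empty.

The diagonal $\Delta$ is the sublocale given by the frame surjection
$$\delta\colon L\oplus L\to L,\qquad \delta(A\oplus B)=A\cap B.$$
Thus $\Delta\subseteq\mathfrak o(E)$ if and only if $\delta(E)=X$. The least element of $\Delta$ is
$$d=\bigvee\{A\oplus B:A\cap B=\varnothing\}.$$

We recall the standard criterion, with its proof: $\Delta$ is closed if and only if
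$$V\oplus X\le d\vee(X\oplus V)\qquad\text{for every open }V.\tag{1}$$
Write $E\equiv E'$ for the congruence $E\vee d=E'\vee d$. Since $\delta(d)=\varnothing$, closedness of $\Delta$ means that $\delta(E)=\delta(E')$ implies $E\equiv E'$. This gives (1). Conversely, (1) and its mirror image give $X\oplus B\equiv B\oplus X$, so
$$A\oplus B=(A\oplus X)\wedge(X\oplus B)\equiv(A\cap B)\oplus X.$$
Taking joins, $E\equiv\delta(E)\oplus X$ for all $E$, so $\Delta$ is closed.

## 3. The proof

**Lemma 1.** *The space $S$ is anti-Urysohn, and it is the union of an increasing sequence of open metrizable subspaces.*

*Proof.* Write $[x]$ for the ray through $x$, and $e_k$ for the $k$-th unit vector. Let $A\subseteq S$ be open and $[x]\in A$. The preimage of $A$ contains a basic neighbourhood of $x$ in $\mathbb R^{\mathbb N}$, which restricts only finitely many coordinates. So for all large $k$, we have $[x+te_k]\in A$ for every $t>0$. As $t\to\infty$,
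$$[x+te_k]=[t^{-1}x+e_k]\longrightarrow[e_k].$$
Thus the closure of every nonempty open set contains all but finitely many $[e_k]$, and any two such closures meet.

Put $p_n(x)=|x_1|+\dots+|x_n|$. The open sets $W_n=\{[x]:p_n(x)>0\}$ increase and cover $S$. The maps $[x]\mapsto x/p_n(x)$ and $x\mapsto[x]$ are mutually inverse continuous maps between $W_n$ and the subspace $\{x:p_n(x)=1\}$ of the metrizable space $\mathbb R^{\mathbb N}$. ∎

**Lemma 2.** *Let $X$ be the union of open subspaces $W_1\subseteq W_2\subseteq\cdots$, each of which is a regular space. Then $\Omega(X)$ is strongly Hausdorff.*

*Proof.* Let $V$ be open. Since $W_n$ is regular, $V\cap W_n$ is the union of the open sets $A\subseteq W_n$ with $\overline A\cap W_n\subseteq V$. For such an $A$ we have $W_n\subseteq A^*\cup V$, so
$$A\oplus W_n\le(A\oplus A^*)\vee(A\oplus V)\le d\vee(X\oplus V).$$
Take the join over $A$ and then over $n$. Since the $W_n$ increase,
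$$V\oplus X=\bigvee_{m,n}(V\cap W_m)\oplus W_n=\bigvee_n(V\cap W_n)\oplus W_n\le d\vee(X\oplus V).$$
This is (1). ∎

**Lemma 3.** *Let $X$ be an anti-Urysohn space with two disjoint nonempty open sets $P,Q$. Then $\Omega(X)$ does not have property* (F)*, is not fit, and is not $\mathcal F$-separated.*

*Proof.* If two open sets cover $X$, then one of them is dense. Otherwise their complements would be disjoint closed sets with nonempty interiors, contrary to the anti-Urysohn property.

Put $a=P^*$ and $b=\varnothing$. Since $a$ misses $P$ and contains $Q$, we have $X\ne a\not\subseteq b$.

*Property* (F) *fails.* Let $u\cup v=X$. If $v$ is dense, then $v\to b=b$. If $u$ is dense, then $u\cap P$ is dense in $P$, so $u\to a=(u\cap P)^*=P^*=a$.

*Fitness fails.* Let $a\cup c=X$. Since $a$ is not dense, $c$ is dense, so $c\to b=b$.

*The diagonal is not fitted.* Suppose that $\Delta\subseteq\mathfrak o(E)$, that is, $\delta(E)=X$. Given nonempty open sets $A,B$, choose $z\in\overline A\cap\overline B$. Since $z\in\delta(E)$, there is a rectangle $G\oplus H\le E$ with $z\in G\cap H$. Then
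$$E\wedge(A\oplus B)\ge(G\cap A)\oplus(H\cap B)\ne0.$$
So $E$ meets every nonzero rectangle, and hence $0=E\to0\in\mathfrak o(E)$. Thus $0$ belongs to every open sublocale containing $\Delta$. But $0\notin\Delta$, because the least element of $\Delta$ is $d\ge P\oplus Q\ne0$. ∎

*Proof of the Theorem.* By Lemmas 1 and 2, $\Omega(S)$ is strongly Hausdorff. By Lemma 1, we may apply Lemma 3 to $S$, with the hemispheres $P=\{[x]:x_1>0\}$ and $Q=\{[x]:x_1<0\}$. ∎

## 4. Complements

Nothing in this section is needed for the Theorem.

**Locality.** Metrizable spaces have fit topologies. So $S$ shows that fitness, $\mathcal F$-separatedness and (F) can all be lost in an increasing union of open subspaces. This explains the difference between the two diagonal conditions. The diagonal is both closed and fitted in each member $W_n\oplus W_n$ of an open cover of the localic square, but only closedness is a local property.

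**A countable example.** The Theorem also holds for the countable subspace of $S$ consisting of the rays through finitely supported rational sequences. The proof is the same, with $t$ in Lemma 1 ranging over the positive integers.

**Arrieta's family of examples.** The method also recovers [1, Proposition 4.9], by way of the following variant of Lemma 2.

**Proposition 4.** *Let $Z$ be a Hausdorff space and $Y$ an open subspace such that $\Omega(Y)$ is strongly Hausdorff and $Z\setminus Y$ is discrete. Then $\Omega(Z)$ is strongly Hausdorff.*

*Proof.* Fix an open set $V$ and put $E=d\vee(Z\oplus V)$. The sets $W=Y\cup F$, with $F\subseteq Z\setminus Y$ finite, form a directed open cover of $Z$. As in Lemma 2, it suffices to prove $(V\cap W)\oplus W\le E$ for each of them. For $W=Y$ this follows from (1) for $Y$. We add the finitely many remaining points to each side of the rectangle, one at a time.

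Every pair $(x,z)\in V\times Z$ has open neighbourhoods $G\ni x$ and $H\ni z$ with $G\oplus H\le E$. Indeed, take $G=H=V$ if $x=z$, and disjoint neighbourhoods otherwise. Now let $A\subseteq V$ and $B\ni z$ be open, with $A\oplus(B\setminus\{z\})\le E$. For $x\in A$ and $G,H$ as above,
$$(A\cap G)\oplus B\le\bigl(A\oplus(B\setminus\{z\})\bigr)\vee(G\oplus H)\le E.$$
The join over $x\in A$ gives $A\oplus B\le E$. A point of $V$ is added to the first side in the same way. ∎

Arrieta's spaces are built from a Hausdorff space $T$ with $\Omega(T)$ strongly Hausdorff, and pairwise disjoint nonempty compact sets $K_n\subseteq T$. One assumes that $Y=T\setminus\bigcup_nK_n$ is dense, as is every union of infinitely many $K_n$. The space $Z=Y\sqcup\mathbb N$ has as a base the sets $U\cap Y$, with $U$ open in $T$, together with the sets $(U\cap Y)\cup\{n\}$ for which $K_n\subseteq U$.

The space $Z$ is Hausdorff, since disjoint compact subsets of $T$ have disjoint neighbourhoods. The strong Hausdorff property passes from $\Omega(T)$ to its sublocale $\Omega(Y)$, and so to $\Omega(Z)$ by Proposition 4. As in [7], a nonempty open $U\subseteq T$ meets all but finitely many $K_n$, and each such $n$ lies in the closure of $U\cap Y$ because $Y$ is dense. Hence $Z$ is anti-Urysohn, and Lemma 3 applies.
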